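\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\define}{\vcentcolon =}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Failure of strong completeness for monotone SDEs\\ and the sharp range of the Lenglart--Kolmogorov criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

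\maketitle

\begin{abstract}
Lenglart's domination inequality, and the stochastic Gronwall lemmas related to it, give well-posedness of stochastic differential equations under the classical monotonicity condition. We determine when this condition also makes the solution continuous in the initial point. In dimensions one and two it does. In every dimension $d\geq3$ it does not, even for bounded, autonomous coefficients which are H\"older continuous of every order below one, and for two driving Brownian motions. More generally, the monotonicity condition which controls $p$-th moments implies strong completeness in $\R^d$ if and only if $p\geq d$. The usual combination of Lenglart's inequality with Kolmogorov's continuity theorem covers $p>d$.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60H10, 60G17, 60G44, 37H10

\section{Introduction}

In this paper we show that a stochastic differential equation (SDE) with monotone coefficients need not have a solution which is continuous in the initial point, and we find the exact amount of monotonicity which rules this out. The question arises from one of the main uses of the following inequality of Lenglart \cite{Lenglart}. We state it for continuous processes, on a filtered probability space which satisfies the usual conditions and has trivial $\F_0$.

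\begin{theorem}[Lenglart's inequality]\label{th:lenglart}
Let $Y$ and $G$ be continuous, adapted and non-negative, with $G$ non-decreasing. Suppose that $\E[Y_\tau]\leq\E[G_\tau]$ whenever $\tau$ is a bounded stopping time. Then, for $\lambda,\mu>0$ and $0<\alpha<1$,
\begin{align*}
\PP\Big(\sup_{t\geq0}Y_t>\lambda\Big)&\leq\frac1\lambda\,\E[G_\infty\wedge\mu]+\PP(G_\infty\geq\mu),\\
\E\Big[\sup_{t\geq0}Y_t^\alpha\Big]&\leq\frac{\alpha^{-\alpha}}{1-\alpha}\,\E[G_\infty^\alpha].
\end{align*}
\end{theorem}

This form of the constant appears in Revuz and Yor \cite{RevuzYor}, and Geiss and Scheutzow \cite{GeissScheutzow} proved that it is optimal. In particular it blows up as $\alpha\to1$. Theorem \ref{th:lenglart} and the stochastic Gronwall lemmas \cite{Scheutzow,MehriScheutzow} are standard tools for the equation
\begin{equation}\label{eq:SDE}
\dd X^z_t=b(X^z_t)\,\dd t+\sigma(X^z_t)\,\dd W_t,\qquad X^z_0=z\in\R^d,
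\end{equation}
when its coefficients are not Lipschitz continuous. Here $W$ is an $m$-dimensional Brownian motion. We always assume that $b\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$ are continuous and that
\begin{equation}\label{eq:coercive}
2\langle b(z),z\rangle+\|\sigma(z)\|^2\leq L(1+|z|^2),\qquad z\in\R^d,
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm and $L\geq0$. For $p\geq2$ we say that condition $(M_p)$ holds if, for some $L\geq0$ and all $z\neq z'$,
\begin{equation*}
2\langle\Delta b,v\rangle+\|\Delta\sigma\|^2+(p-2)\frac{|(\Delta\sigma)^{\top}v|^2}{|v|^2}\leq L|v|^2,\tag{$M_p$}
\end{equation*}
where $v=z-z'$, $\Delta b=b(z)-b(z')$ and $\Delta\sigma=\sigma(z)-\sigma(z')$. The condition becomes stronger as $p$ grows. The weakest case $(M_2)$ is the classical \emph{monotonicity condition}. Under it, \eqref{eq:SDE} has a unique global strong solution for each $z$; see Krylov \cite{Krylov} or \cite[Theorem 3.1.1]{LiuRoeckner}.

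Equation \eqref{eq:SDE} is \emph{strongly complete} if the solutions can be chosen so that $(t,z)\mapsto X^z_t$ is almost surely continuous on $[0,\infty)\times\R^d$. This is the first thing needed to speak of a continuous stochastic flow. By It\^o's formula, $(M_p)$ makes $e^{-pLt/2}|X^z_t-X^{z'}_t|^p$ a non-negative local supermartingale. Theorem \ref{th:lenglart}, applied with a constant process $G$, therefore gives
\begin{equation}\label{eq:twopoint}
\E\Big[\sup_{t\leq T}|X^z_t-X^{z'}_t|^r\Big]\leq C\,|z-z'|^r,\qquad 0<r<p.
\end{equation}
Kolmogorov's continuity theorem needs $r>d$, so it yields strong completeness when $p>d$. For the classical condition $(M_2)$, this argument works only on the real line.

The closest earlier work is that of Scheutzow and Schulze \cite{ScheutzowSchulze}. Under strengthened monotonicity conditions of the above type they construct continuous semiflows, and they study continuity on sets of initial points of small dimension. Their results leave open whether the strengthening is needed. Other sufficient conditions for strong completeness are due to Li \cite{Li}, to Cox, Hutzenthaler and Jentzen \cite{CHJ} and to Hudde, Hutzenthaler and Mazzonetto \cite{HHM}. In the negative direction, Li and Scheutzow \cite{LiScheutzow} found an equation with bounded smooth coefficients which is not strongly complete. There the failure is an explosion, made possible by the absence of a global monotonicity bound. We know of no earlier counterexample under $(M_2)$, and of no earlier proof that $(M_2)$ suffices in the plane for coefficients which are merely continuous. (A different continuity problem connected with Lenglart's inequality, the continuity in time of stochastic convolutions, was recently answered in the negative by Veraar and van Winden \cite{VeraarVanWinden}.)

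We settle the question for all $p$ and $d$. If $p<d$, strong completeness can fail (Theorem \ref{th:counter}). If $p=d$, Kolmogorov's theorem does not apply, but strong completeness still holds (Theorem \ref{th:critical}).

\section{Main results}

The first theorem shows that the restriction on the dimension is not an artefact of the method.

\begin{theorem}[Monotone equations which are not strongly complete]\label{th:counter}
Let $d\geq3$ and $2\leq p<d$. There are bounded functions $b\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times2}$, H\"older continuous of every order below one, with the following properties.
\begin{enumerate}
\item[(a)] There is $L\geq0$ such that, for all $z,z'\in\R^d$,
\begin{equation}\label{eq:strongMp}
2\langle b(z)-b(z'),z-z'\rangle+(p-1)\|\sigma(z)-\sigma(z')\|^2\leq L|z-z'|^2.
\end{equation}
In particular, $(M_p)$ holds.
\item[(b)] For every $t>0$ and every neighbourhood $U$ of the origin, almost surely the map $z\mapsto X^z_t$ is not uniformly continuous on $U\cap\Q^d$.
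\end{enumerate}
Consequently, there is no $t>0$ for which $z\mapsto X^z_t$ has a continuous modification.
\end{theorem}

The second theorem treats the critical exponent. We write $U_R$ for the open ball of radius $R$ about the origin.

\begin{theorem}[Strong completeness at the critical exponent]\label{th:critical}
Let $d\geq2$ and assume $(M_d)$. Then \eqref{eq:SDE} is strongly complete. For all $R,T>0$ the continuous modification satisfies
\begin{equation}\label{eq:modulus}
\sup_{t\leq T}|X^z_t-X^{z'}_t|\leq\Xi\,\Big(\log\frac1{|z-z'|}\Big)^{-1/d},\qquad z,z'\in U_R,\quad 0<|z-z'|<\tfrac12,
\end{equation}
with a random variable $\Xi$ such that $\PP(\Xi>\lambda)\leq C\lambda^{-d}$ for all $\lambda>0$. The constant $C$ depends only on $d,L,R$ and $T$.
\end{theorem}

\begin{remark}
The regularity in Theorem \ref{th:counter} is optimal in the H\"older scale, since Lipschitz coefficients generate a flow of homeomorphisms \cite[Theorem 4.5.1]{Kunita}.
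\end{remark}

\begin{remark}
In the extremal example of \cite{GeissScheutzow}, the factor $(1-\alpha)^{-1}$ comes from a non-negative local martingale which climbs from $x$ to $\lambda$ with probability $x/\lambda$. In our example, a power of the distance between two close solutions behaves in this way. The main task is to let such unlikely events be attempted almost independently at very many places, with only two Brownian motions and without violating monotonicity. The use of frozen coordinates and fast oscillations to imitate independent noises goes back to \cite{LiScheutzow}. The selection of exceptional points through nested cubes is in the spirit of the construction of fast times of Brownian motion \cite{OreyTaylor}.
\end{remark}

\begin{remark}
For Theorem \ref{th:critical} we apply Lenglart's inequality to the energy $\int\|\nabla X_t\|^d$ of an approximating flow, and not to individual pairs of solutions. Kolmogorov's theorem is replaced by the classical oscillation estimate for monotone maps of finite $d$-energy, familiar from quasiconformal mappings \cite{Gehring,Manfredi}. The idea of controlling a ball through its boundary was used for smooth flows by Li \cite{Li}.
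\end{remark}

\begin{remark}
Two related questions are not answered here. We do not prove continuity in the initial time under $(M_d)$. We also do not determine the threshold for smooth coefficients. In that case a local flow exists and only explosion can destroy strong completeness; by Li's reduction to hypersurfaces \cite{Li}, $p>d-1$ is then sufficient.
\end{remark}

Together, the two theorems give the following criterion.

\begin{corollary}[Sharp criterion]\label{cor:sharp}
Let $d\geq1$ and $p\geq2$. Every equation \eqref{eq:SDE} in $\R^d$ which satisfies $(M_p)$ is strongly complete if and only if $p\geq d$. In particular, the classical monotonicity condition implies strong completeness if and only if $d\leq2$.
\end{corollary}

\section{Proof of Theorem \ref{th:counter}}

We write points of $\R^d$ as $z=(x,c,y)\in\R\times\R\times\R^{d-2}$. The coordinate $y$ will be frozen, $c$ will be a clock running at unit speed, and only $x$ will feel the noise. The motion consists of stages $\dots,n+1,n,\dots$, carried out in this order, so that fine scales come first. Stage $n$ tries to magnify by a factor of about $2^n$ a gap produced by the earlier stages. For given initial values of $(c,y)$ this succeeds with probability roughly $2^{-(p-1)n}$. However, about $2^{(d-1)n}$ almost independent attempts are available, and $p<d$.

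Fix $q\in(p,d)$ and $\eps\in(0,\frac14)$ such that
\begin{equation}\label{eq:eps}
q(1+\eps)+4\eps<d,
\end{equation}
and put $\gamma\define(q-1)/2$. In this section the constants $C$ and the terms $o(n)$ depend only on $d,p,q,\eps$. We consider only $n\geq n_0$, where $n_0$ depends on the same parameters and is so large that all the estimates below hold. A complex Brownian motion is a process whose real and imaginary parts are independent standard Brownian motions.

\subsection*{Step 1: A single stage}

Let $P_n$ be the power of two in $[n^6,2n^6)$, and set
\[
T_n\define\frac{2(1+\eps)\log2}{q}\,n,\qquad w_n\define2^{-2\eps n},\qquad
\lambda_n\define2^{-n}P_{n+1},\qquad\mu_n\define2^{-n}w_{n+1}.
\]
We define two $P_n$-periodic functions by their values on $[-P_n/2,P_n/2]$. The real function $u_n$ is odd and continuous, equals $-\gamma\xi$ for $|\xi|\leq n^2+2$, is affine on $[n^2+2,P_n/2]$, and vanishes at $P_n/2$. The complex function $v_n$ is
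\[
v_n(\xi)\define e^{i\xi}\cos\big(\min\{(|\xi|-n^2)^+,\pi/2\}\big).
\]
Then $|u_n|\leq Cn^2$, $|u_n'|\leq\gamma$, $|v_n|\leq1$ and $|v_n'|\leq1$. Moreover, $v_n'$ vanishes outside the set where $u_n'=-\gamma$, and $u_n'\leq Cn^{-4}$. Hence
\begin{equation}\label{eq:modelmono}
2u_n'+(q-1)|v_n'|^2\leq Cn^{-4}\qquad\text{almost everywhere.}
\end{equation}
Let $B$ be a complex Brownian motion, and let $\Phi_n=\Phi_n(\,\cdot\,;B)$ be the flow at time $T_n$ of
\begin{equation}\label{eq:model}
\dd\xi_s=u_n(\xi_s)\,\dd s+\re\big(v_n(\xi_s)\,\dd B_s\big).
\end{equation}
The coefficients are Lipschitz continuous, so $\Phi_n$ is an increasing homeomorphism of $\R$. It commutes with translation by $P_n$ and fixes the points of $P_n(\Z+\frac12)$. In particular $|\Phi_n(\xi)-\xi|\leq P_n$.

For $a\in[0,\lambda_n)$ let $E_a(B)$ be the event that
\[
\Phi_n(a+j\lambda_n+\mu_n)-\Phi_n(a+j\lambda_n)\geq w_n\qquad\text{for some }j\in\Z.
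\]

\begin{lemma}\label{lem:stage}
There is an integer $A\geq1$, independent of $n$, with the following property. For each $a\in[0,\lambda_n)$ there is an event $\hat E_a(B)$, determined by the increments of $B$ over the $2^{An}$ equal subintervals of $[0,T_n]$, such that
\[
\PP\big(\hat E_a(B)\big)\geq2^{-(d-1-\eps)n},\qquad\PP\big(\hat E_a(B)\setminus E_a(B)\big)\leq2^{-dn}.
\]
\end{lemma}

\begin{proof}
Write $T=T_n$ and $w=w_n$. Let $\xi_s(\cdot)$ denote the flow of
\begin{equation}\label{eq:uncut}
\dd\xi_s=-\gamma\xi_s\,\dd s+\re\big(e^{i\xi_s}\,\dd B_s\big),
\end{equation}
whose coefficients agree with those of \eqref{eq:model} on $[-n^2,n^2]$. The martingale part of each solution is a real Brownian motion. So each solution is an Ornstein--Uhlenbeck process, and $\sup_{s\leq T}|\xi_s|$ is at most $|\xi_0|$ plus twice the maximal modulus of that Brownian motion on $[0,T]$. Thus the event
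\[
S\define\big\{|\xi_s(0)|\leq n^2\text{ and }|\xi_s(1)|\leq n^2\text{ for all }s\leq T\big\}
\]
satisfies $\PP(S^c)\leq e^{-n^3/C}$. Since the flow preserves order, on $S$ we have $\Phi_n=\xi_T$ on $[0,1]$, and $\xi_T$ maps $[0,1]$ into $[-n^2,n^2]$.

Let $J\define\lambda_n^{-1}-1=2^{n-o(n)}$. The intervals $[a+j\lambda_n,a+j\lambda_n+\mu_n]$, $0\leq j<J$, are disjoint subsets of $[0,1]$. Let $D^j_s>0$ be the length of the image of the $j$-th interval under $\xi_s$.

\smallskip
\emph{One interval.} The process $D=D^j$ solves $\dd D=-\gamma D\,\dd s+D\,\dd M$, where $M$ is a continuous martingale with $M_0=0$ and
\[
\dd\langle M\rangle_s=g_s\,\dd s,\qquad g_s=\frac{|e^{iD_s}-1|^2}{D_s^2}\in\Big[1-\frac{D_s^2}{12},\,1\Big].
\]
Let $\widetilde\PP$ have the density $\exp(qM_T-q^2\langle M\rangle_T/2)$ with respect to $\PP$. Then $\widetilde M\define M-q\langle M\rangle$ is a $\widetilde\PP$-martingale on $[0,T]$, and
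\[
\log D_s=\log\mu_n+\widetilde M_s+\int_0^s\big((q-\tfrac12)g_r-\gamma\big)\,\dd r.
\]
The integrand lies in $[q/2-qD_r^2,\,q/2]$. By the choice of $T$,
\[
\log\mu_n+qT/2=-\eps(n+2)\log2.
\]
By Doob's inequality, the event $\Gamma\define\{\sup_{s\leq T}|\widetilde M_s|\leq\sqrt{2T}\}$ has $\widetilde\PP(\Gamma)\geq\frac12$. Note that $\sqrt{2T}=o(n)$. On $\Gamma$ the upper bound for the integrand gives $D_s\leq e^{-q(T-s)/2}$, so that $\int_0^TqD_s^2\,\dd s\leq1$. The lower bound then gives
\[
\log D_T\geq-\eps(n+2)\log2-\sqrt{2T}-1\geq\log(3w).
\]
On $\Gamma$ we also have
\[
\frac{\dd\PP}{\dd\widetilde\PP}=\exp\big(-q\widetilde M_T-q^2\langle M\rangle_T/2\big)\geq\exp\big(-q\sqrt{2T}-q^2T/2\big).
\]
Therefore $\PP(D^j_T\geq3w)\geq2^{-q(1+\eps)n-o(n)}$, uniformly in $a$ and $j$.

\smallskip
\emph{Many intervals.} The images of the intervals are disjoint. Hence, on $S$, at most $n^2/w$ of them have length at least $3w$. Taking the expectation of this number and using \eqref{eq:eps}, we obtain
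\begin{equation}\label{eq:many}
\PP\Big(\max_jD^j_T\geq3w\Big)\geq\frac w{n^2}\sum_{j<J}\Big(\PP(D^j_T\geq3w)-\PP(S^c)\Big)\geq2^{-(d-1-2\eps)n-o(n)}.
\end{equation}

\emph{Discretisation.} Let $\hat\xi$ be the continuous Euler approximation of \eqref{eq:uncut} with step $h\define2^{-An}T\leq1$. Its value at time $T$ depends only on the increments of $B$ over the grid intervals. For an initial point in $[0,1]$ the second moments of $\xi_s$ are bounded uniformly in $s$, so $\E[|\xi_s-\xi_r|^2]\leq Ch$ for $|s-r|\leq h$. By It\^o's formula, $\rho(s)\define\sup_{r\leq s}\E[|\xi_r-\hat\xi_r|^2]$ then satisfies $\rho(s)\leq C\int_0^s(\rho(r)+h)\,\dd r$. Thus $\rho(T)\leq he^{CT}$.

Define $\hat D^j_T$ from $\hat\xi_T$ in the same way as $D^j_T$ from $\xi_T$. Since $J/w^2\leq2^{2n}$ and $T\leq Cn$, we can fix $A$ such that
\[
\PP(S^c)+\PP\Big(\max_j|D^j_T-\hat D^j_T|>w\Big)\leq e^{-n^3/C}+\frac{4Jhe^{CT}}{w^2}\leq2^{-dn}.
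\]
Set $\hat E_a(B)\define\{\max_j\hat D^j_T\geq2w\}$. Outside an event of probability at most $2^{-dn}$ we have
\[
\Big\{\max_jD^j_T\geq3w\Big\}\subseteq\hat E_a(B)\subseteq E_a(B).
\]
Both assertions now follow, the first one from \eqref{eq:many}.
\end{proof}

\subsection*{Step 2: The coefficients}

Put $A_1\define2A+d+1$ and $A_2\define A_1+d+1$, and define
\[
\ell_n\define2^{-n(n-1)/2},\quad L_n\define P_n\ell_n,\quad r_n\define2^{A_2n}\ell_n,\quad
\kappa_n\define\frac{2^{A_1n}}{r_{n+1}},\quad m_n\define\frac{r_n}{2r_{n+1}}.
\]
Then
\begin{equation}\label{eq:scales}
\ell_{n+1}=2^{-n}\ell_n,\qquad m_n=2^{n-A_2-1}\in\N,\qquad\ell_n\kappa_n\leq2^{-dn},\qquad r_n\leq\frac1{3n(n+1)},
\end{equation}
and $L_n/L_{n+1}$ is an integer which is at least $2$.

We parametrise initial points as $(x,-\delta,y)$, with $\theta=(\delta,y)\in[0,\infty)^{d-1}$. The \emph{cubes of generation $n$} are the sets $r_n(2j+[0,1]^{d-1})$, $j\in\N_0^{d-1}$. Each contains $m_n^{d-1}$ cubes of generation $n+1$, which we call its \emph{children}. The indices of the children run through all residue classes modulo $m_n$.

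Number the residue classes modulo $m_n$ in $\N_0^{d-2}$ from $0$ to $m_n^{d-2}-1$, and let $\nu(j)$ be the number of the class of $j$. Put
\[
f_n(y)\define2r_n\,\nu(j)\qquad\text{for }y\in r_{n+1}\big(2j+[0,1]^{d-2}\big),\quad j\in\N_0^{d-2}.
\]
These sets are at mutual distance at least $r_{n+1}$. So $f_n$ takes values in $[0,1]$ and has Lipschitz constant at most $4m_n^{d-1}\leq2^{(d-1)n}$. Extend it to $\R^{d-2}$ with the same two properties. If $\theta=(\delta,y)$ and $\theta'=(\delta',y')$ lie in different children of one cube of generation $n$, then
\begin{equation}\label{eq:frequency}
\big|(f_n(y)-\delta)-(f_n(y')-\delta')\big|\geq r_{n+1}.
\end{equation}
Indeed, either $f_n(y)=f_n(y')$ and $|\delta-\delta'|\geq r_{n+1}$, or $|f_n(y)-f_n(y')|\geq2r_n$ while $|\delta-\delta'|\leq r_n$.

Let $\alpha_n\geq0$ be the symmetric tent function whose support is the middle third of $[\frac1{n+1},\frac1n]$ and which satisfies $\int\alpha_n^2=T_n$. Then $\alpha_n^2\leq Cn^3$ and $|\alpha_n'|\leq Cn^4$. With the phases
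\[
\psi_n(c,y)\define\kappa_n\big(c^2/2+cf_n(y)\big)
\]
we define
\begin{equation}\label{eq:coeff}
\begin{aligned}
\beta(x,c)&\define\sum_{n\geq n_0}\ell_n\,\alpha_n(c)^2\,u_n(x/\ell_n),\\
\varsigma(x,c,y)&\define\sum_{n\geq n_0}\ell_n\,\alpha_n(c)\,v_n(x/\ell_n)\,e^{i\psi_n(c,y)}.
\end{aligned}
\end{equation}
We regard the two-dimensional Brownian motion $W$ as a complex one. Our equation is
\begin{equation}\label{eq:example}
\dd x_t=\beta(x_t,c_t)\,\dd t+\re\big(\varsigma(x_t,c_t,y_t)\,\dd W_t\big),\qquad\dd c_t=\dd t,\qquad\dd y_t=0.
\end{equation}
That is, $b=(\beta,1,0)$, the first row of $\sigma$ is $(\re\varsigma,-\im\varsigma)$, and the other rows vanish.

The terms of each sum in \eqref{eq:coeff} have disjoint supports in $c$. The $n$-th terms are bounded by $Cn^5\ell_n$ and are $Cn^3$-Lipschitz in $x$. Since $\ell_n$ decays faster than any power of $n$, the functions $\beta$ and $\varsigma$ are bounded and H\"older continuous in $x$ of every order below one, uniformly in $(c,y)$. In the variables $(c,y)$, the $n$-th terms have Lipschitz constants at most
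\[
Cn^8\ell_n+Cn^2\ell_n\kappa_n\big(2+2^{(d-1)n}\big)\leq C,
\]
by \eqref{eq:scales}. Hence $\beta$ and $\varsigma$ are Lipschitz continuous in $(c,y)$, uniformly in $x$. This proves the stated regularity.

By \eqref{eq:modelmono} and $\alpha_n^2\leq Cn^3$ we have $2\partial_x\beta+(q-1)|\partial_x\varsigma|^2\leq C$ for each fixed $(c,y)$ and almost all $x$. Integration and the Cauchy--Schwarz inequality give
\[
2\big(\beta(x,c)-\beta(x',c)\big)(x-x')+(q-1)\big|\varsigma(x,c,y)-\varsigma(x',c,y)\big|^2\leq C|x-x'|^2.
\]
Replacing $(x',c,y)$ by $z'=(x',c',y')$ changes $\beta$ and $\varsigma$ by at most $C|z-z'|$. As $q>p$, we have $(p-1)|\zeta+\zeta'|^2\leq(q-1)|\zeta|^2+C|\zeta'|^2$ for complex numbers $\zeta,\zeta'$. This yields \eqref{eq:strongMp} and proves (a).

\subsection*{Step 3: Almost independent attempts}

Start \eqref{eq:example} at $(x,-\delta,y)$ and put $\theta=(\delta,y)$. The process
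\[
t\mapsto\int_0^t\alpha_n(s-\delta)\,e^{i\psi_n(s-\delta,y)}\,\dd W_s
\]
has a deterministic integrand. When it is run with the clock $\int_0^t\alpha_n(s-\delta)^2\,\dd s$, it becomes a complex Brownian motion $B^{n,\theta}$ on $[0,T_n]$. Set
\[
\phi_n^\theta(x)\define\ell_n\,\Phi_n\big(x/\ell_n;B^{n,\theta}\big).
\]
This increasing homeomorphism commutes with translation by $L_n$ and moves no point by more than $L_n$.

Let $x^{(n)}$ be the first coordinate of the solution at time $\delta+1/n$. Scaling and pathwise uniqueness give $x^{(n)}=\phi_n^\theta(x^{(n+1)})$ almost surely. The first coordinate is constant up to time $\delta$, so $x^{(n)}\to x$ as $n\to\infty$. Hence, for $n_0\leq n\leq N$,
\begin{equation}\label{eq:composition}
x^{(n)}=\phi_n^\theta\circ\dots\circ\phi_N^\theta\big(x^{(N+1)}\big),\qquad|x^{(N+1)}-x|\leq\sum_{k>N}L_k\leq2L_{N+1}.
\end{equation}
We will use only rational initial points, so these statements hold simultaneously outside one null set.

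\begin{lemma}\label{lem:attempts}
Let $\theta_1,\dots,\theta_k$ be deterministic points in pairwise different children of one cube of generation $n$, where $k\geq n^{-2}m_n^{d-1}$. Let $a_1,\dots,a_k\in[0,\lambda_n)$. Then, with probability at least $1-3\cdot2^{-n}$, one of the events $E_{a_j}(B^{n,\theta_j})$ occurs.
\end{lemma}

\begin{proof}
Let $h\define2^{-An}T_n\geq2^{-An}$. Form a vector from the real and imaginary parts of the grid increments of $B^{n,\theta_1},\dots,B^{n,\theta_k}$, each divided by $\sqrt h$. This is a centred Gaussian vector. Since $k\leq2^{(d-1)n}$, its dimension is at most $2\cdot2^{(A+d-1)n}$. Write its covariance matrix as $I+\Sigma$.

The entries of $\Sigma$ which belong to a single point $\theta_j$ vanish. An entry which belongs to two different points $\theta,\theta'$ is, up to sign, the real or imaginary part of
\[
\frac1h\int_K\alpha_n(s-\delta)\,\alpha_n(s-\delta')\,e^{i(\psi_n(s-\delta,y)-\psi_n(s-\delta',y'))}\,\dd s
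\]
for some interval $K$. The phase is an affine function of $s$ with slope
\[
\kappa_n\big((f_n(y)-\delta)-(f_n(y')-\delta')\big),
\]
whose modulus is at least $2^{A_1n}$ by \eqref{eq:frequency}. The product of the two tent functions has supremum and total variation at most $Cn^3$. Integration by parts therefore bounds each entry by $Cn^32^{(A-A_1)n}$. Consequently,
\[
\|\Sigma\|\leq Cn^3\,2^{(2A+d-1-A_1)n}=Cn^3\,2^{-2n}\leq2^{-n}.
\]
If $\varrho_l$ are the eigenvalues of $\Sigma$, the relative entropy of $\mathcal N(0,I+\Sigma)$ with respect to $\mathcal N(0,I)$ is $\frac12\sum_l(\varrho_l-\log(1+\varrho_l))\leq\frac12\|\Sigma\|^2$. By Pinsker's inequality, the two laws differ by at most $2^{-n}$ on every event.

Under $\mathcal N(0,I)$ the events $\hat E_{a_j}$ from Lemma \ref{lem:stage} are independent. So the probability that none of the events $E_{a_j}(B^{n,\theta_j})$ occurs is at most
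\[
k2^{-dn}+2^{-n}+\big(1-2^{-(d-1-\eps)n}\big)^k.
\]
The first term is at most $2^{-n}$. The last is at most $\exp(-2^{\eps n-o(n)})\leq2^{-n}$.
\end{proof}

\subsection*{Step 4: Passing through all scales}

Fix $N\geq n_0$. Put $F_n^\theta\define\phi_n^\theta\circ\dots\circ\phi_N^\theta$ for $n\leq N$, and let $F_{N+1}^\theta$ be the identity. The map $F^\theta_n$ commutes with translation by $L_n$. We call $\theta$ \emph{$n$-good} if
\begin{equation}\label{eq:good}
F_n^\theta(x+\ell_{N+1})-F_n^\theta(x)\geq w_n\ell_n\qquad\text{for some }x\in[0,L_n].
\end{equation}
By periodicity it is equivalent to ask this for some $x\in\R$. Let $\Theta$ be the set of lower corners of the cubes of generation $N+1$. We call a cube of generation $n\leq N+1$ \emph{good} if it contains an $n$-good point of $\Theta$. Let $\pi_n$ be the supremum, over the cubes of generation $n$, of the probability of not being good. Clearly $\pi_{N+1}=0$. We claim that
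\begin{equation}\label{eq:recursion}
\pi_n\leq\frac{\pi_{n+1}}{1-n^{-2}}+3\cdot2^{-n},\qquad n_0\leq n\leq N.
\end{equation}

First suppose that $\theta$ is $(n+1)$-good. Take the smallest $x\geq0$ which witnesses this, and let $a(\theta)\in[0,\lambda_n)$ be the remainder of $F^\theta_{n+1}(x)/\ell_n$ modulo $\lambda_n$. We have $\ell_n\lambda_n=L_{n+1}$ and $\ell_n\mu_n=w_{n+1}\ell_{n+1}$. By periodicity, each of the intervals
\[
\ell_n\cdot\big[a(\theta)+j\lambda_n,\ a(\theta)+j\lambda_n+\mu_n\big],\qquad j\in\Z,
\]
is thus contained in the image under $F_{n+1}^\theta$ of an interval of length $\ell_{N+1}$. Therefore $\theta$ is $n$-good if, in addition, $E_{a(\theta)}(B^{n,\theta})$ occurs.

Now let $Q$ be a cube of generation $n$, whose projection onto the first coordinate is $[\delta_Q,\delta_Q+r_n]$, and put
\[
t_Q\define\delta_Q+r_n+\frac1{n+1}.
\]
For all $\theta\in Q$ the map $F^\theta_{n+1}$ is $\F_{t_Q}$-measurable. By the last inequality in \eqref{eq:scales} and the choice of the support of $\alpha_n$, the processes $B^{n,\theta}$, $\theta\in Q$, depend only on the increments of $W$ after time $t_Q$.

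The expected proportion of children of $Q$ which are not good is at most $\pi_{n+1}$. By Markov's inequality, outside an event of probability at most $\pi_{n+1}/(1-n^{-2})$ there are at least $n^{-2}m_n^{d-1}$ good children. In each good child choose the lexicographically first $(n+1)$-good point $\theta_j\in\Theta$. The set of good children, the points $\theta_j$ and the numbers $a(\theta_j)$ are $\F_{t_Q}$-measurable. We may therefore apply Lemma \ref{lem:attempts} conditionally on $\F_{t_Q}$. It shows that, when there are that many good children, one of the $\theta_j$ is $n$-good with conditional probability at least $1-3\cdot2^{-n}$. This proves \eqref{eq:recursion}.

Since $\prod_{n\geq2}(1-n^{-2})^{-1}=2$, iteration of \eqref{eq:recursion} gives
\begin{equation}\label{eq:pi}
\pi_n\leq12\cdot2^{-n},\qquad n_0\leq n\leq N.
\end{equation}
This bound does not depend on $N$.

\subsection*{Step 5: Conclusion}

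Fix $t>0$ and a neighbourhood $U$ of the origin. Let $n\geq n_0$ be so large that $t_1\define r_n+1/n<t$ and that $U$ contains
\[
[-3L_n,3L_n]\times[-r_n,0]\times[0,r_n]^{d-2}.
\]
By \eqref{eq:pi} and the reverse Fatou lemma, with probability at least $1-12\cdot2^{-n}$ the cube $[0,r_n]^{d-1}$ is good for infinitely many $N$. We work on this event.

For each such $N$ there are a rational point $\theta=(\delta,y)\in[0,r_n]^{d-1}$ and $x\in[0,L_n]$ which satisfy \eqref{eq:good}. Choose rational numbers
\[
x_-\in[x-3L_{N+1},\,x-2L_{N+1}],\qquad x_+\in[x+3L_{N+1},\,x+4L_{N+1}].
\]
The points $z^\pm_N\define(x_\pm,-\delta,y)$ lie in $U\cap\Q^d$, and $|z_N^+-z_N^-|\leq7L_{N+1}\to0$. By \eqref{eq:composition} we have $x_-^{(N+1)}\leq x$ and $x_+^{(N+1)}\geq x+\ell_{N+1}$. As $F_n^\theta$ is increasing, the two solutions are at distance at least $w_n\ell_n$ at time $\delta+1/n$. Their first coordinates do not move between this time and $t_1$, because all the functions $\alpha_k$ vanish on $[1/n,1/n+r_n]$. Hence
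\[
\big|X^{z_N^+}_{t_1}-X^{z_N^-}_{t_1}\big|\geq w_n\ell_n.
\]
By \eqref{eq:composition}, the points $X^{z_N^\pm}_{t_1}$ lie in a compact set which does not depend on $N$.

After time $t_1$ the clock of each of these solutions is at least $1/n$. From then on they solve the equation obtained by keeping only the terms with index less than $n$ in \eqref{eq:coeff}. That equation has globally Lipschitz coefficients, so its flow from $t_1$ to $t$ is almost surely a homeomorphism of $\R^d$ \cite[Theorem 4.5.1]{Kunita}. By compactness,
\[
\inf_N\big|X^{z_N^+}_t-X^{z_N^-}_t\big|>0.
\]
Thus, with probability at least $1-12\cdot2^{-n}$, the map $z\mapsto X^z_t$ is not uniformly continuous on $U\cap\Q^d$. Letting $n\to\infty$ proves (b).

A continuous modification would almost surely agree with $z\mapsto X^z_t$ on $\Q^d$ and be uniformly continuous on bounded sets. By (b), no such modification exists. \qed

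\section{Proof of Theorem \ref{th:critical}}

We begin with two deterministic facts. Let $f$ be a $C^1$-diffeomorphism of $\R^d$, and let $V$ be a closed ball of radius $\rho$. Since $f$ is an open map, $|f(\cdot)-\zeta|$ attains its maximum over $V$ on $\partial V$, for every $\zeta\in\R^d$. In particular $\diam f(V)=\diam f(\partial V)$. The sphere $\partial V$ has dimension $d-1<d$, so Morrey's inequality on it gives
\begin{equation}\label{eq:morrey}
\big(\diam f(V)\big)^d\leq C_d\,\rho\int_{\partial V}\|\nabla f\|^d.
\end{equation}
Now let $z,z'\in U_R$ with $0<|z-z'|<1$. Apply \eqref{eq:morrey} to the balls with centre $z$ and radii $\rho\in(|z-z'|,1)$, divide by $\rho$, and integrate in $\rho$. This gives the oscillation estimate
\begin{equation}\label{eq:oscillation}
|f(z)-f(z')|^d\,\log\frac1{|z-z'|}\leq C_d\int_{U_{R+1}}\|\nabla f\|^d.
\end{equation}
In the rest of this section $R$ and $T$ are fixed, and $C$ depends only on $d,L,R,T$.

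\subsection*{Step 1: Approximation by smooth flows}

Convolve $b$ and $\sigma$ with a smooth probability density supported in $U_{1/k}$. For fixed $v$, the left-hand side of $(M_d)$ is convex in $(\Delta b,\Delta\sigma)$. By Jensen's inequality, the mollified coefficients satisfy $(M_d)$ with the same $L$. Multiply them by a smooth, compactly supported function which equals $1$ on $U_{k+1}$, and call the results $b_k$ and $\sigma_k$. These satisfy $(M_d)$ on $U_{k+1}$, and they converge to $b$ and $\sigma$ locally uniformly. The equation with coefficients $b_k,\sigma_k$, driven by $W$, generates a flow $\phi^k_t$ of smooth diffeomorphisms, with $\phi^k$ and $\nabla\phi^k$ jointly continuous in $(t,z)$ \cite[Theorem 4.6.5]{Kunita}.

We claim that, for each $z$,
\begin{equation}\label{eq:convergence}
\sup_{t\leq T}|\phi^k_t(z)-X^z_t|\to0\qquad\text{in probability.}
\end{equation}
Let $Y_t\define|\phi^k_t(z)-X^z_t|^2$, fix $R'>|z|$, and let $\tau_k$ be the minimum of $T$ and the first time at which $|X^z|=R'$ or $Y=1$. Before $\tau_k$, replacing $(b_k,\sigma_k)$ by $(b,\sigma)$ changes the drift of $Y$ by at most a deterministic number $\eps_k$, where $\eps_k\to0$. By $(M_2)$, the drift is therefore at most $LY+\eps_k$. Hence $\E[Y_{\tau\wedge\tau_k}]\leq\eps_kTe^{LT}$ for every stopping time $\tau$. Theorem \ref{th:lenglart} shows that $\sup_{t\leq\tau_k}Y_t\to0$ in probability. Letting $R'\to\infty$ proves \eqref{eq:convergence}.

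\subsection*{Step 2: Domination of the energy}

Let $V$ be the closure of $U_{R+1}$. For $k>R+1$ define the stopping time
\[
\zeta_k\define T\wedge\inf\Big\{t\geq0:\max_{z\in V}|\phi^k_t(z)|\geq k\Big\}.
\]
For $z,z'\in V$, condition $(M_d)$ and It\^o's formula show that $e^{-dLt/2}|\phi^k_t(z)-\phi^k_t(z')|^d$, stopped at $\zeta_k$, is a non-negative local supermartingale. So, for every stopping time $\tau\leq\zeta_k$,
\[
\E\big[|\phi^k_\tau(z)-\phi^k_\tau(z')|^d\big]\leq e^{dLT/2}\,|z-z'|^d.
\]
Letting $z'\to z$ along the coordinate directions and using Fatou's lemma, we get
\begin{equation}\label{eq:derivative}
\E\big[\|\nabla\phi^k_\tau(z)\|^d\big]\leq C
\end{equation}
for $z$ in the interior of $V$. A second application of Fatou's lemma extends this to $z\in\partial V$. It follows that the continuous adapted process
\[
\mathcal E^k_t\define\int_V\|\nabla\phi^k_{t\wedge\zeta_k}(z)\|^d\,\dd z
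\]
satisfies $\E[\mathcal E^k_\tau]\leq C$ for all bounded stopping times $\tau$. Theorem \ref{th:lenglart} yields
\begin{equation}\label{eq:energy}
\PP\Big(\sup_{t\geq0}\mathcal E^k_t>\lambda\Big)\leq\frac C\lambda,\qquad\lambda>0.
\end{equation}
The order of the operations matters here. We integrate in $z$ before taking the supremum in $t$, and so avoid the loss of exponent in \eqref{eq:twopoint}.

\subsection*{Step 3: Removing the localisation}

By \eqref{eq:morrey} and \eqref{eq:derivative} with $\tau=\zeta_k$, we have $\E[(\diam\phi^k_{\zeta_k}(V))^d]\leq C$. On $\{\zeta_k<T\}$ the set $\phi^k_{\zeta_k}(V)$ contains a point of modulus $k$, and it also contains $\phi^k_{\zeta_k}(0)$. Therefore
\begin{equation}\label{eq:zeta}
\PP(\zeta_k<T)\leq C\,(k/2)^{-d}+\PP\Big(\sup_{t\leq T}|\phi^k_t(0)|\geq k/2\Big),
\end{equation}
which tends to $0$ by \eqref{eq:convergence}.

\subsection*{Step 4: Passing to the limit}

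For a finite set $\Lambda\subset U_R\cap\Q^d$ put
\[
\Xi_\Lambda\define\max_{\substack{z,z'\in\Lambda\\0<|z-z'|<1/2}}\ \sup_{t\leq T}|X^z_t-X^{z'}_t|\,\Big(\log\frac1{|z-z'|}\Big)^{1/d},
\]
with $\max\emptyset\define0$. Define $\Xi^k_\Lambda$ in the same way from $\phi^k$. By \eqref{eq:oscillation} and \eqref{eq:energy},
\[
\PP(\Xi^k_\Lambda>\lambda)\leq C\lambda^{-d}+\PP(\zeta_k<T).
\]
By \eqref{eq:convergence}, $\Xi^k_\Lambda\to\Xi_\Lambda$ in probability. Together with \eqref{eq:zeta} this gives $\PP(\Xi_\Lambda>\lambda)\leq C\lambda^{-d}$. Let $\Lambda$ increase to $U_R\cap\Q^d$. The limit $\Xi$ of $\Xi_\Lambda$ has the same tail bound, and \eqref{eq:modulus} holds for rational $z$ and $z'$.

Thus, almost surely and for all integers $R$ and $T$, the map $z\mapsto X^z$ is uniformly continuous from $U_R\cap\Q^d$ to $C([0,T];\R^d)$. Its continuous extension is jointly continuous in $(t,z)$ and satisfies \eqref{eq:modulus}. By \eqref{eq:twopoint} the solution is continuous in probability as a function of $z$. Hence, for each $z$, the extension is indistinguishable from the solution started at $z$. \qed

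\section{Proof of Corollary \ref{cor:sharp}}

Suppose that $p\geq d$. If $d\geq2$, then $(M_p)$ implies $(M_d)$, and Theorem \ref{th:critical} applies. If $d=1$, use \eqref{eq:twopoint} with $1<r<2$ and Kolmogorov's continuity theorem.

Suppose that $p<d$. Then $d\geq3$, since $p\geq2$. The coefficients from Theorem \ref{th:counter} are bounded, so they satisfy \eqref{eq:coercive}. They satisfy $(M_p)$ by \eqref{eq:strongMp}, and the equation is not strongly complete. \qed

\begin{thebibliography}{99}

\bibitem{CHJ} S.~Cox, M.~Hutzenthaler and A.~Jentzen, \emph{Local Lipschitz continuity in the initial value and strong completeness for nonlinear stochastic differential equations}, Mem. Amer. Math. Soc. \textbf{296} (2024).

\bibitem{Gehring} F.~W.~Gehring, \emph{Rings and quasiconformal mappings in space}, Trans. Amer. Math. Soc. \textbf{103} (1962), 353--393.

\bibitem{GeissScheutzow} S.~Geiss and M.~Scheutzow, \emph{Sharpness of Lenglart's domination inequality and a sharp monotone version}, Electron. Commun. Probab. \textbf{26} (2021).

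\bibitem{HHM} A.~Hudde, M.~Hutzenthaler and S.~Mazzonetto, \emph{A stochastic Gronwall inequality and applications to moments, strong completeness, strong local Lipschitz continuity, and perturbations}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{57} (2021), 603--626.

\bibitem{Krylov} N.~V.~Krylov, \emph{A simple proof of the existence of a solution of It\^o's equation with monotone coefficients}, Theory Probab. Appl. \textbf{35} (1990), 583--587.

\bibitem{Kunita} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{Lenglart} E.~Lenglart, \emph{Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B \textbf{13} (1977), 171--179.

\bibitem{Li} X.-M.~Li, \emph{Strong $p$-completeness of stochastic differential equations and the existence of smooth flows on noncompact manifolds}, Probab. Theory Related Fields \textbf{100} (1994), 485--511.

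\bibitem{LiScheutzow} X.-M.~Li and M.~Scheutzow, \emph{Lack of strong completeness for stochastic flows}, Ann. Probab. \textbf{39} (2011), 1407--1421.

\bibitem{LiuRoeckner} W.~Liu and M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{Manfredi} J.~J.~Manfredi, \emph{Weakly monotone functions}, J. Geom. Anal. \textbf{4} (1994), 393--402.

\bibitem{MehriScheutzow} S.~Mehri and M.~Scheutzow, \emph{A stochastic Gronwall lemma and well-posedness of path-dependent SDEs driven by martingale noise}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{18} (2021), 193--209.

\bibitem{OreyTaylor} S.~Orey and S.~J.~Taylor, \emph{How often on a Brownian path does the law of iterated logarithm fail?}, Proc. London Math. Soc. (3) \textbf{28} (1974), 174--192.

\bibitem{RevuzYor} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

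\bibitem{Scheutzow} M.~Scheutzow, \emph{A stochastic Gronwall lemma}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{16} (2013), 1350019.

\bibitem{ScheutzowSchulze} M.~Scheutzow and S.~Schulze, \emph{Strong completeness and semi-flows for stochastic differential equations with monotone drift}, J. Math. Anal. Appl. \textbf{446} (2017), 1555--1570.

\bibitem{VeraarVanWinden} M.~Veraar and J.~van Winden, \emph{No free lunch for continuity of stochastic convolutions}, arXiv:2609.12688 (2026).

\end{thebibliography}

\end{document}
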